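\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VB}{$\mathcal{VB}$}
\newcommand{\tPa}{2\text{-}\mathcal{P}}
\newcommand{\tGau}{2\text{-}\mathrm{Gau}}
\newcommand{\circH}{\bullet_{\mathrm{H}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{Integration of $2$-term representations up to homotopy\\ via lifts of cubes}
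\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brahic and Ortiz showed that the holonomy of a $2$-term representation up to homotopy of a Lie algebroid is a strict $2$-functor, and that truncating its transformation $2$-groupoid gives the Weinstein groupoid of the associated \VB-algebroid. We give a short proof of both theorems from one statement: the lifts of a cube to the \VB-algebroid are freely parametrized by an initial vector and a section of the core. The only analytic tools are linear ordinary differential equations and Stokes' theorem on a square.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A\to M$ be a Lie algebroid and let $E\to M$ be a vector bundle with a flat $A$-connection. Two facts describe the integration of such a representation:
\begin{itemize}
\item parallel transport is an action of the Weinstein groupoid $\G(A)$ on $E$;
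\item the \textbf{transformation groupoid} $\G(A)\ltimes E$ is the Weinstein groupoid of the \textbf{transformation algebroid} $A\ltimes E$.
\end{itemize}
They have a common explanation. To lift a morphism $TI^n\to A$ to $A\ltimes E$ is to give a parallel section of $E$ over the cube $I^n$, and there is exactly one such section with a given value at a corner.

For a representation up to homotopy \cite{AC} on a complex $\E=(\partial:C\to E)$, the transformation algebroid becomes the \VB-algebroid $D=A\ltimes\E$ of Gracia-Saz and Mehta \cite{GM}. Brahic and Ortiz \cite{BO} extended both facts to this setting, by two separate arguments. For the first, they start from Nijenhuis' formula for the variation of parallel transport. They then handle horizontal composition by rearranging a fourfold integral, and homotopy invariance by differentiating a surface integral. For the second, they show that $D\to A$ is a Lie algebroid fibration, integrate its kernel, and invoke the description of paths and homotopies in a general extension given in \cite[Sec.~4]{Br}.

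There are other approaches to higher holonomy. Schreiber and Waldorf \cite{SW} construct $2$-functors with values in a fixed Lie $2$-group. Iterated integrals give holonomies of simplices for complexes of any length \cite{Ig,BS,AS}, and Holtrop and Pedregal \cite{HP} have recently extended this to curved connections of higher Lie algebroids. The two constructions are compared in \cite{AS2} for $A=TM$ and a constant complex. For the description of $\G(D)$, we know of no proof other than the one through extensions.

The purpose of this paper is to show that the classical explanation still works. A lift of a cube to $D$ is a section $e$ of $E$ and a $C$-valued $1$-form $\theta$ which solve the \emph{linear} system
\[
\nabla e=\partial\theta,\qquad \nabla\theta=\omega e .
\]
Every section $k$ of $C$ gives a solution $(\theta,e)=(\nabla k,\partial k)$. Up to these solutions, a lift is determined by its initial vector.

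The paper is organized as follows. Section~\ref{sec:gen} collects the definitions. Section~\ref{sec:lift} describes all the lifts of a cube. In Section~\ref{sec:hol} we restrict the above system to the last face of the cube and obtain the first main theorem of \cite{BO}, with the same formula for the holonomy.

\begin{theoremz}\label{thm:one}
The holonomy of any $2$-term representation up to homotopy of $A$ on $\E$ is a strict $2$-functor $\hol:\tPa(A)\to\tGau(\E)$ from the Weinstein $2$-groupoid of $A$ to the gauge $2$-groupoid of $\E$.
\end{theoremz}

In Section~\ref{sec:int} we see that finding a $D$-homotopy between two given $D$-paths amounts to extending a vector-valued function $k$ from the boundary of a square to the square. The only condition is that the boundary values agree at one corner. This gives the second main theorem of \cite{BO}.

\begin{theoremz}\label{thm:two}
The groupoid $\G(A\ltimes\E)$ is canonically isomorphic to the $1$-truncation of the transformation $2$-groupoid $\tPa(A)\ltimes\E$.
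\end{theoremz}

As in \cite{BO}, neither $A$ nor $D$ is assumed to be integrable, and the rank of $\partial$ may vary.

Let us finally say where the ingredients come from. The statements and the three $2$-groupoids are those of \cite{BO}. Proposition~\ref{prop:equations} is a reformulation of the correspondence in \cite{GM}. For $A=TM$, equation \eqref{eq:ode} and Corollary~\ref{cor:face} are the $2$-term case of Igusa's superconnection transport \cite{Ig}, which goes back to Chen. Proposition~\ref{prop:lifts} is an elementary form of the homotopy invariance established in \cite{AQV} and, for Lie algebroids, in \cite{BF}. We prove it by showing that the error terms solve a linear differential equation, a device familiar from non-abelian Poincar\'e lemmas (\cite{Vo}, \cite[Prop.~3.1]{SS}). The description of $\G(D)$ has a prototype, for central extensions, in Crainic's work \cite{Cr}. Our contribution is to use the section $k$ as a free coordinate on lifts. This makes the theory of extensions unnecessary and lets one proposition prove both theorems. None of the results on holonomy, extensions or homotopy invariance mentioned above is used in the proofs.

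\section{Generalities}\label{sec:gen}

All maps are smooth, and $I=[0,1]$. A morphism of Lie algebroids is a vector bundle map whose pull-back on forms commutes with the differentials.

\subsection{\texorpdfstring{$2$}{2}-term representations up to homotopy}

Let $\E=(\partial:C\to E)$ be a complex of vector bundles over $M$. We write $\nabla$ both for an $A$-connection and for its covariant exterior derivative, so that $\nabla^2$ is the curvature $(a,b)\mapsto[\nabla_a,\nabla_b]-\nabla_{[a,b]}$.

\begin{definition}
A \textbf{representation up to homotopy} of $A$ on $\E$ consists of $A$-connections on $C$ and $E$ and a form $\omega\in\Omega^2(A,\Hom(E,C))$ such that
\begin{equation}\label{eq:ruth}
\nabla\partial=\partial\nabla,\qquad
\nabla^2=\partial\omega\ \text{ on }E,\qquad
\nabla^2=\omega\partial\ \text{ on }C,\qquad
\nabla\omega=0 .
\end{equation}
\end{definition}

We fix such a representation for the rest of the paper.

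\subsection{\texorpdfstring{\VB}{VB}-algebroids}

The \textbf{\VB-algebroid} $D=A\ltimes\E$ is the vector bundle $C\times_MA\times_ME\to E$ with the following Lie algebroid structure \cite{GM}. Sections $a\in\Gamma(A)$ and $c\in\Gamma(C)$ define sections $h(a):e\mapsto(0,a,e)$ and $\hat c:e\mapsto(c,0,e)$, and these span $D$. The anchor of $\hat c$ is the vertical lift of $\partial c$. The anchor of $h(a)$ is the linear vector field over $\rho_A(a)$ which acts on fiberwise linear functions $\xi\in\Gamma(E^*)$ by $\xi\mapsto\nabla_a\xi$. The brackets are
\begin{equation}\label{eq:brackets}
[h(a),h(b)]=h([a,b])-\omega(a,b),\qquad
[h(a),\hat c]=\widehat{\nabla_ac},\qquad
[\hat c_1,\hat c_2]=0,
\end{equation}
where $\omega(a,b)$ stands for the section $e\mapsto(\omega(a,b)e,0,e)$. The projection $p:D\to A$ is a Lie algebroid morphism.

\subsection{The Weinstein and gauge \texorpdfstring{$2$}{2}-groupoids}

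An \textbf{$A$-cube} is a Lie algebroid morphism $\sigma:TI^n\to A$. We need only $n\le 3$, and we call the coordinates $t,s,u$. Restricting a cube or a form to a face always means pulling it back.

We say that $\sigma$ \textbf{starts at} $x\in M$ if its restriction to the face $t=0$ is the zero morphism over the constant map $x$. It \textbf{ends at} $y$ if the corresponding condition holds at $t=1$.

\begin{definition}
An $A$-cube which starts at $x$ and ends at $y$ is called:
\begin{itemize}
\item for $n=1$, an \textbf{$A$-path} $a:x\to y$;
\item for $n=2$, an \textbf{$A$-homotopy} $\sigma=a\,dt+b\,ds:a_0\Rightarrow a_1$ between its faces $s=0$ and $s=1$; it is \textbf{thin} if $a\wedge b=0$;
\item for $n=3$, provided its faces $s=0$ and $s=1$ are thin, a \textbf{$3$-homotopy} between its faces $u=0$ and $u=1$.
\end{itemize}
\end{definition}

To concatenate in the variable $t$ or $s$, one first reparametrizes that variable by a map $I\to I$ equal to $0$ near $0$ and to $1$ near $1$.

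The \textbf{Weinstein groupoid} $\G(A)$ consists of $A$-paths modulo $A$-homotopy, with concatenation as product \cite{CF}. The \textbf{Weinstein $2$-groupoid} $\tPa(A)$ has the points of $M$ as objects, thin homotopy classes of $A$-paths as $1$-morphisms, and $3$-homotopy classes of $A$-homotopies as $2$-morphisms. Horizontal composition $\circH$ is concatenation in $t$. Vertical composition is concatenation in $s$, with a thin homotopy inserted when needed to match the representatives.

\begin{remark}
In \cite{BO}, a $3$-homotopy between $A$-homotopies is required to have no $du$-component on the faces $t=0,1$ and $s=0,1$. By Cartan's formula these faces are then independent of $u$, so this is a $3$-homotopy in our sense. We allow thin faces so that thin homotopies represent units. This only strengthens the invariance to be proved in Theorem~\ref{thm:one}, and it does not affect the truncation in Theorem~\ref{thm:two}.
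\end{remark}

The \textbf{gauge $2$-groupoid} $\tGau(\E)$ also has $M$ as its set of objects. Its $1$-morphisms $x\to y$ are the invertible chain maps $g=(g^C,g^E):\E_x\to\E_y$. A $2$-morphism $\phi:g_0\Rightarrow g_1$ is a linear map $\phi:E_x\to C_y$ such that
\[
g_1^C-g_0^C=\phi\,\partial,\qquad g_1^E-g_0^E=\partial\phi .
\]
Vertical composition is addition. For $\phi':g_0'\Rightarrow g_1'$ between $1$-morphisms $y\to z$, the horizontal composite is
\begin{equation}\label{eq:gaugeH}
\phi'\circH\phi=\phi'g_0+g_1'\phi .
\end{equation}
Here and below, the superscripts $C$ and $E$ are dropped when the context determines them.

\section{Lifting cubes to a \texorpdfstring{\VB}{VB}-algebroid}\label{sec:lift}

Let $\sigma:TI^n\to A$ be an $A$-cube. We pull back $C$, $E$, $\partial$, $\nabla$ and $\omega$ along $\sigma$ and keep the same names. This gives ordinary connections and forms on $I^n$. They still satisfy \eqref{eq:ruth}, because $\sigma^*$ commutes with the differentials. On a face where $\sigma$ restricts to zero, the bundles are constant, $\nabla$ restricts to $d$, and $\omega$ restricts to zero.

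We write $\iota_t$ for contraction with the coordinate vector field of $t$. The covariant derivative $\nabla_t$ acts on forms coefficient by coefficient, so that $\nabla_t=\iota_t\nabla+\nabla\iota_t$. Parallel transport in the $t$-direction, from time $t$ to time $t'$, is denoted by $\hol_{t',t}$. Thus a section $f$ which vanishes at $t=0$ satisfies
\begin{equation}\label{eq:ftc}
f|_{t=1}=\int_0^1\hol_{1,t}(\nabla_tf)\,dt .
\end{equation}

\subsection{The equations of a lift}

A \textbf{lift} of $\sigma$ is a $D$-cube $\tilde\sigma$ with $p\circ\tilde\sigma=\sigma$.

\begin{proposition}\label{prop:equations}
The lifts of $\sigma$ are the pairs $(\theta,e)\in\Omega^1(I^n,C)\times\Omega^0(I^n,E)$ such that
\begin{equation}\label{eq:lift}
\nabla e=\partial\theta,\qquad\nabla\theta=\omega e .
\end{equation}
\end{proposition}

\begin{proof}
Pull the representation back to $D$ along $p$. Let $\be\in\Omega^0(D,E)$ be the tautological section, and let $\bth\in\Omega^1(D,C)$ be the projection $(c,a,e)\mapsto c$. The definition of the anchor says that $\nabla_{h(a)}\be=0$ and $\nabla_{\hat c}\be=\partial c$. By \eqref{eq:brackets},
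\[
\nabla\bth(h(a),h(b))=\omega(a,b)\be,\qquad
\nabla\bth(h(a),\hat c)=0,\qquad
\nabla\bth(\hat c_1,\hat c_2)=0 .
\]
Hence $\nabla\be=\partial\bth$ and $\nabla\bth=\omega\be$.

A bundle map $\tilde\sigma:TI^n\to D$ over $\sigma$ is the same as a pair $(\theta,e)=(\tilde\sigma^*\bth,\tilde\sigma^*\be)$. Whether $\tilde\sigma^*$ commutes with the differentials can be tested on local coordinates of $E$ and a local coframe of $D$. These are provided by $p^*\Omega(A)$, where commutation already holds, and by the components of $\be$ and $\bth$ in local frames. So $\tilde\sigma$ is a morphism exactly when $\nabla e=\tilde\sigma^*\nabla\be$ and $\nabla\theta=\tilde\sigma^*\nabla\bth$, which is \eqref{eq:lift}.
\end{proof}

\subsection{The space of lifts}

A lift $(\theta,e)$ starts at $v\in E$ when it restricts to $(0,v)$ on the face $t=0$. We call it \textbf{horizontal} if $\iota_t\theta=0$. The system \eqref{eq:lift} is linear, and by \eqref{eq:ruth} it is solved by $(\nabla k,\partial k)$ for every section $k$ of $C$ over $I^n$.

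\begin{proposition}\label{prop:lifts}
Let $\sigma$ be an $A$-cube starting at $x$, and let $v\in E_x$.
\begin{itemize}
\item[i)] There is a unique horizontal lift $(\theta^v,e^v)$ of $\sigma$ starting at $v$. It is the solution of
\begin{equation}\label{eq:ode}
\nabla_te=0,\qquad\nabla_t\theta=(\iota_t\omega)e,\qquad(\theta,e)=(0,v)\ \text{ at }t=0 .
\end{equation}
\item[ii)] The map $k\mapsto(\theta^v+\nabla k,\ e^v+\partial k)$ is a bijection from the sections of $C$ over $I^n$ which vanish at $t=0$ onto the lifts of $\sigma$ starting at $v$.
\end{itemize}
\end{proposition}

\begin{proof}
i) When $\iota_t\theta=0$, the differential equations in \eqref{eq:ode} are the result of applying $\iota_t$ to \eqref{eq:lift}. This proves uniqueness. Being linear, \eqref{eq:ode} has a smooth solution on the whole cube, and $\iota_t\theta=0$ because $\iota_t\iota_t\omega=0$. It remains to show that the errors
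\[
\lambda=\nabla e-\partial\theta,\qquad\mu=\nabla\theta-\omega e
\]
are zero. By construction $\iota_t\lambda=\iota_t\mu=0$. Their other components vanish at $t=0$, since $\nabla=d$ and $\omega=0$ on that face. By \eqref{eq:ruth},
\[
\nabla\lambda=-\partial\mu,\qquad\nabla\mu=-\omega\wedge\lambda .
\]
The first identity gives $\nabla_t\lambda=\iota_t\nabla\lambda=0$, so $\lambda=0$. The second then gives $\nabla_t\mu=\iota_t\nabla\mu=0$, so $\mu=0$.

ii) If $k$ vanishes at $t=0$, then $(\nabla k,\partial k)$ is a lift starting at $0$, so the map is well defined. Let $(\theta,e)$ be a lift starting at $v$. By i), it is the image of $k$ if and only if $(\theta-\nabla k,e-\partial k)$ is horizontal, that is,
\begin{equation}\label{eq:k}
\nabla_tk=\iota_t\theta .
\end{equation}
This equation has exactly one solution vanishing at $t=0$.
\end{proof}

\section{The holonomy \texorpdfstring{$2$}{2}-representation}\label{sec:hol}

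\subsection{Holonomy as a strict \texorpdfstring{$2$}{2}-functor}

Let $\sigma$ be an $A$-cube which starts at $x$ and ends at $y$. On the face $t=1$, identified with $I^{n-1}$, consider the function $g=(g^C,g^E)=\hol_{1,0}$ and the form
\begin{equation}\label{eq:alpha}
\alpha_\sigma=\int_0^1\hol^C_{1,t}\circ\,\iota_t\omega\circ\hol^E_{t,0}\,dt\ \in\ \Omega^1\bigl(I^{n-1},\Hom(E_x,C_y)\bigr).
\end{equation}
By \eqref{eq:ode} and \eqref{eq:ftc}, the restriction of the horizontal lift to this face is
\begin{equation}\label{eq:face}
(\theta^v,e^v)|_{t=1}=(\alpha_\sigma v,\ g^Ev).
\end{equation}

\begin{corollary}\label{cor:face}
We have
\[
dg^E=\partial\alpha_\sigma,\qquad d\alpha_\sigma=0,\qquad dg^C=\alpha_\sigma\partial,\qquad\partial g^C=g^E\partial .
\]
\end{corollary}

\begin{proof}
The first two identities are \eqref{eq:lift} on the face $t=1$. For the other two, take $c\in C_x$ and put $k=\hol_{t,0}c$. Then $(\nabla k,\partial k)$ is a horizontal lift starting at $\partial c$. By uniqueness and \eqref{eq:face}, its restriction $(dg^Cc,\ \partial g^Cc)$ equals $(\alpha_\sigma\partial c,\ g^E\partial c)$.
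\end{proof}

Following \cite{BO}, the \textbf{holonomy} of an $A$-path $a$ is the pair $\hol_a=(\hol^C_a,\hol^E_a)$ of parallel transports along $a$. The holonomy of an $A$-homotopy $\sigma=a\,dt+b\,ds$ is
\[
\hol(\sigma)=\int_0^1\!\!\int_0^1\hol^C_{1,t}\circ\,\omega(a,b)\circ\hol^E_{t,0}\,dt\,ds=\int_I\alpha_\sigma .
\]
We will also use the primitive $\phi(s)=\int_0^s\alpha_\sigma$, which satisfies $\phi(1)=\hol(\sigma)$. The precise form of Theorem~\ref{thm:one} is the following.

\begin{theorem}\label{thm:functor}
These assignments induce a strict $2$-functor $\hol:\tPa(A)\to\tGau(\E)$ which is the identity on objects.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:face}, the invertible map $\hol_a$ is a chain map. For $\sigma:a_0\Rightarrow a_1$, integrating the formulas for $dg^C$ and $dg^E$ over $I$ shows that $\hol(\sigma)$ is a $2$-morphism $\hol_{a_0}\Rightarrow\hol_{a_1}$.

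\emph{Invariance.} If $\sigma$ is thin, then $\alpha_\sigma=0$. Hence $\hol(\sigma)=0$ and $\hol_{a_0}=\hol_{a_1}$. If $H$ is a $3$-homotopy from $\sigma_0$ to $\sigma_1$, then $\alpha_H$ is a closed form on the $(s,u)$-square. It restricts to zero on the edges $s=0,1$ and to $\alpha_{\sigma_i}$ on the edge $u=i$. Stokes' theorem gives $\hol(\sigma_0)=\hol(\sigma_1)$.

\emph{Compositions.} Reparametrizing $t$ changes neither $g$ nor $\alpha_\sigma$, and reparametrizing $s$ does not change $\int_I\alpha_\sigma$. Composition of paths is preserved because parallel transport is multiplicative, and vertical composition because the integral is additive. For a horizontal composite $\sigma'\circH\sigma$, write $g',\phi'$ for the data of $\sigma'$. Cutting the integral \eqref{eq:alpha} at $t=1/2$ gives
\[
\alpha_{\sigma'\circH\sigma}=\alpha_{\sigma'}\,g+g'\alpha_\sigma=d\bigl(\phi'g(0)+g'\phi\bigr),
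\]
where the second equality uses $dg'^C=\alpha_{\sigma'}\partial$ and $\partial\phi=g^E-g^E(0)$. Therefore
\[
\hol(\sigma'\circH\sigma)=\hol(\sigma')\hol_{a_0}+\hol_{a_1'}\hol(\sigma),
\]
which is \eqref{eq:gaugeH}. Finally, units are sent to units, and so inverses are sent to inverses.
\end{proof}

\subsection{The transformation \texorpdfstring{$2$}{2}-groupoid}

\begin{definition}[\cite{BO}]\label{def:transf}
The \textbf{transformation $2$-groupoid} $\tPa(A)\ltimes\E$ consists of:
\begin{itemize}
\item \textbf{objects:} the points of $E$;
\item \textbf{$1$-morphisms:} the triples $(c,a,v):v\to\hol_av+\partial c$, where $a:x\to y$ is a $1$-morphism of $\tPa(A)$, $v\in E_x$ and $c\in C_y$, with the product
\begin{equation}\label{eq:product}
(c',a',v')\cdot(c,a,v)=(c'+\hol_{a'}c,\ a'\cdot a,\ v);
\end{equation}
\item \textbf{$2$-morphisms:} the triples
\begin{equation}\label{eq:twocell}
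(c,\sigma,v):\ (c,a_0,v)\Longrightarrow(c-\hol(\sigma)v,\ a_1,\ v),
\end{equation}
where $\sigma:a_0\Rightarrow a_1$ is a $2$-morphism of $\tPa(A)$.
\end{itemize}
A $2$-morphism is determined by its source and by $\sigma$, and both compositions are given on $\sigma$ by those of $\tPa(A)$.
\end{definition}

The axioms are checked in Appendix~\ref{app}. The \textbf{$1$-truncation} of $\tPa(A)\ltimes\E$ is the groupoid over $E$ obtained by identifying the two ends of every $2$-morphism \eqref{eq:twocell}.

\section{Application to the integration of \texorpdfstring{\VB}{VB}-algebroids}\label{sec:int}

\subsection{Paths and homotopies in \texorpdfstring{$D$}{D}}

Write $\langle k,\sigma,v\rangle$ for the lift $(\theta^v+\nabla k,e^v+\partial k)$ of $\sigma$, where $k$ vanishes at $t=0$. By Proposition~\ref{prop:lifts}, every $D$-path is $\langle k,a,v\rangle$ for a unique triple $(k,a,v)$.

\begin{lemma}\label{lem:corner}
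Let $\sigma:a_0\Rightarrow a_1$ be an $A$-homotopy between paths $x\to y$. It lifts to a $D$-homotopy $\langle k_0,a_0,v\rangle\Rightarrow\langle k_1,a_1,v\rangle$ if and only if
\begin{equation}\label{eq:corner}
k_1(1)=k_0(1)-\hol(\sigma)v .
\end{equation}
\end{lemma}

\begin{proof}
Every lift of $\sigma$ starting at $v$ has the form $\langle k,\sigma,v\rangle$. Its face $s=i$ is $\langle k(\cdot,i),a_i,v\rangle$, since a horizontal lift restricts to a horizontal lift. It is a $D$-homotopy exactly when $\theta^v+\nabla k$ restricts to zero on the face $t=1$. By \eqref{eq:face}, this means $dk(1,\cdot)=-\alpha_\sigma v$.

Use $\hol_{1,t}$ to regard sections of $C$ as functions with values in $C_y$. We are then looking for a function $k:I^2\to C_y$ whose only constraints are the following boundary values, with $t$ horizontal and $s$ vertical:
\[
\xymatrix@C=60pt@R=35pt{
\bullet\ar[r]^{k_1(t)}&\bullet\\
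\bullet\ar[u]^{0}\ar[r]_{k_0(t)}&\bullet\ar[u]_{k_0(1)-\phi(s)v}}
\]
Agreement at the upper right corner is \eqref{eq:corner}, which is therefore necessary. If it holds, then
\[
k(t,s)=(1-s)k_0(t)+s\,k_1(t)+t\bigl(s\,\phi(1)-\phi(s)\bigr)v
\]
has the required values on all four sides.
\end{proof}

\subsection{The Weinstein groupoid as a \texorpdfstring{$1$}{1}-truncation}

To a $D$-path $\tilde a=(\theta,e)=\langle k,a,v\rangle$ we assign the triple
\[
\Phi(\tilde a)=\bigl(k(1),a,v\bigr)=\Bigl(\int_0^1\hol^C_{1,t}(\iota_t\theta)\,dt,\ a,\ e(0)\Bigr).
\]
The second expression follows from \eqref{eq:k} and \eqref{eq:ftc}. We give path spaces the $C^r$ topology, for any fixed $1\le r\le\infty$. Then $\G(D)$ is a quotient of the space of $D$-paths, and the $1$-truncation is a quotient of the space of triples $(c,a,v)$. We can now prove Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:trunc}
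The map $\Phi$ induces an isomorphism of groupoids over $E$ from $\G(D)$ to the $1$-truncation of $\tPa(A)\ltimes\E$. This isomorphism is a homeomorphism for the quotient topologies.
\end{theorem}

\begin{proof}
A $D$-homotopy projects to an $A$-homotopy. So, by Lemma~\ref{lem:corner}, the images of $D$-homotopic paths are joined by a $2$-morphism \eqref{eq:twocell}. Conversely, suppose that the images of two $D$-paths over $a_0$ and $a_1$ are joined by a $2$-morphism $(c,\sigma,v)$. After attaching thin homotopies, which have zero holonomy, we may assume that $\sigma$ is an $A$-homotopy from $a_0$ to $a_1$. Lemma~\ref{lem:corner} then shows that the two paths are $D$-homotopic. Thus the induced map is well defined and injective.

It is surjective because $\Phi$ has the right inverse
\[
(c,a,v)\longmapsto\langle k,a,v\rangle,\qquad k(t)=t\,\hol_{t,1}c .
\]
Both $\Phi$ and this right inverse are continuous, since solutions of linear differential equations depend continuously on the data. The induced bijection is therefore a homeomorphism.

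The path $\langle k,a,v\rangle$ runs from $v$ to $\hol_av+\partial k(1)$, so sources and targets are preserved. Now let it be followed by $\langle k',a',v'\rangle$. Up to reparametrization, the solution of \eqref{eq:k} along the concatenation is $k$ on the first half and $k'+\hol_{t,0}k(1)$ on the second. Its final value is $k'(1)+\hol_{a'}k(1)$, in agreement with \eqref{eq:product}. So products are preserved.
\end{proof}

We close with two special cases, both of which appear in \cite{BO}.

\begin{example}
Let $C=E$ and $\partial=\mathrm{id}$. Then $\hol(\sigma)=\hol_{a_1}-\hol_{a_0}$, and \eqref{eq:corner} says that the two $D$-paths have the same end point. Hence $\G(D)$ is the pull-back groupoid $E\times_M\G(A)\times_ME$.
\end{example}

\begin{example}
Let $1_x$ be the zero path at $x$. The triple $(c,1_x,v)$ represents a unit of $\G(D)$ if and only if $c=\hol(\sigma)v$ for some $A$-sphere $\sigma:1_x\Rightarrow1_x$. These maps $\hol(\sigma)$ are the periods in the integrability criterion of \cite{BCO}.
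\end{example}

\appendix

\section{The axioms of the transformation \texorpdfstring{$2$}{2}-groupoid}\label{app}

For completeness, we check that Definition~\ref{def:transf} gives a strict $2$-groupoid. Only Theorem~\ref{thm:functor} is used.

Since $a\mapsto\hol_a$ is a functor with values in chain maps, the product \eqref{eq:product} has the right target and is associative. The units are $(0,1_x,v)$, and the inverse of $(c,a,v)$ is $(-\hol_a^{-1}c,\ a^{-1},\ \hol_av+\partial c)$.

The two ends of \eqref{eq:twocell} have the same target, because $\partial\hol(\sigma)=\hol_{a_1}-\hol_{a_0}$. This is what dictates the minus sign in \eqref{eq:twocell}. A vertical composite has the right target because $\hol$ is additive. For the horizontal composite of $(c',\sigma',v')$ and $(c,\sigma,v)$, where $v'=\hol_{a_0}v+\partial c$, the product of the two targets has first entry
\[
c'-\hol(\sigma')v'+\hol_{a_1'}\bigl(c-\hol(\sigma)v\bigr)
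=c'+\hol_{a_0'}c-\hol(\sigma'\circH\sigma)v ,
\]
by \eqref{eq:gaugeH} and the identity $\hol(\sigma')\partial=\hol_{a_1'}-\hol_{a_0'}$. This is the target prescribed by \eqref{eq:twocell}.

Each associativity, unit or interchange law compares two $2$-morphisms with the same source and the same image in $\tPa(A)$, and therefore holds. In the same way, inverses of $2$-morphisms are obtained by inverting $\sigma$.

\end{document}
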